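\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sa}{{\mathrm{sa}}}

\title[Real rank zero by general position]{Real rank zero and
property~(SP) for limits of recursive subhomogeneous algebras,
by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Let $A$ be an infinite dimensional simple unital C*-algebra which is a
direct limit of recursive subhomogeneous algebras of bounded
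topological dimension. Phillips proved that real rank zero for $A$ is
equivalent to density of the range of $K_0(A) \to \Aff(T(A))$, and that
Property~(SP) is equivalent to this range containing arbitrarily small
strictly positive functions. We give a short self-contained proof of
both theorems, including his other characterizations of real rank zero.

The topological input is a single general position statement: under a
rank condition on positive elements $b$ and $e$, the element
$y^* b y + e$ is invertible for generic $y$. Comparison and stable rank
one each follow in a paragraph. Real rank zero is then obtained by
approximating a selfadjoint element by one of the form $u^*(2q-1)u$,
with $q$ a projection and $u$ invertible.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an infinite dimensional simple unital direct limit of
recursive subhomogeneous algebras, and suppose that the system has no
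dimension growth. In Theorem~4.2 of~\cite{Ph3}, Phillips showed that
$A$ has real rank zero exactly when the traces of $K_0$-classes are
dense in $\Aff(T(A))$, and he gave three further equivalent conditions.
Theorem~4.1 of~\cite{Ph3} is a companion result for Property~(SP). The
homogeneous case of the real rank problem had been treated
in~\cite{BDR}. Here we reprove both of Phillips's theorems, as
Theorems~\ref{SP} and~\ref{RR}. We do not assume that the base spaces
are metrizable, or that the connecting maps are injective.

The difficult implication is that density gives real rank zero, and we
know of three earlier routes to it. The one in~\cite{Ph3} analyzes
hereditary subalgebras of the building blocks and interpolates a
projection between positive elements. It depends on the structure
theory and relative vector bundle theory of~\cite{Ph1}, and on the
comparison, cancellation, and approximate polar decomposition theorems
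of~\cite{Ph2}. A second route, for separable algebras, obtains
$\mathcal{Z}$-stability from Winter's theorems~\cite{W1,W2} and then
applies Theorem~7.2 of~\cite{Ro2}. The third, and the most economical,
combines Toms's strict comparison theorem~\cite{To}, stable rank
one~\cite{Ph2}, and a Cuntz semigroup criterion for real rank zero
(Section~7 of~\cite{Ro2}, which goes back to~\cite{Ro1}, or
Corollary~5 of~\cite{CEI}). Recent results of Lin~\cite{Ln} and
Thiel~\cite{Th} allow stable rank one to be deduced from strict
comparison, but strict comparison must still be proved. Its proof
in~\cite{To} passes through well supported approximants and a relative
comparison theorem, and again rests on~\cite{Ph1}.

Our proof uses none of these results. The earlier arguments for
comparison and stable rank extend partial isometries or unitaries from
one stage of a pullback to the next. We ask only that an element
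$y^* b y + e$ be invertible. This condition is open, and a dimension
count shows that it is locally dense. Finitely many dense open
conditions can be satisfied at once, so nothing has to be extended or
glued. The result is Proposition~\ref{GP}. Applied in a building block
$B$, it gives comparison. Applied in $C([0,1],B)$, it gives stable rank
one.

The last step is in the spirit of Sylvester's law of inertia. Given a
selfadjoint element $h$, the density hypothesis supplies a projection
$q$ such that $(h-\ep)_+$ fits under $q$ and $(-h-\ep)_+$ fits under
$1-q$. Adding the two elements which implement these comparisons gives
$x$ with
\[
(h-\ep)_+ - (-h-\ep)_+ = x^* (2q-1) x .
\]
If $x$ is replaced by a nearby invertible element, the right hand side
becomes invertible and stays selfadjoint.

Several of the ingredients are old. Choosing a projection whose size
lies between those of two spectral cutdowns is the starting point
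in~\cite{BDR}, \cite{Ro1}, and~\cite{Ph3}. Lemma~\ref{Count} is
classical general position. The use of paths in Proposition~\ref{SR}
comes from the theory of connected stable rank of Rieffel~\cite{Rf} and
Nistor~\cite{Ni}, and composition series were used to compute ranks
in~\cite{Br}. The closest general position argument we know for
recursive subhomogeneous algebras is that of Kessinger and
Toms~\cite{KT}. They bound eigenvalue multiplicities of selfadjoint
elements, and obtain real rank zero for the uniform tracial ultrapower
rather than for the algebra. What we have not found elsewhere is the
derivation of both comparison and stable rank one from
Proposition~\ref{GP}, and the use of the displayed identity to finish
the proof. The arguments for the easier implications are credited where
they occur.

Section~\ref{Sec:Pre} fixes notation and contains the facts we need
about traces. Section~\ref{Sec:GP} proves the general position
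statement, and Section~\ref{Sec:Cmp} draws its two consequences. The
theorems are stated and proved in Section~\ref{Sec:Main}.

\section{Preliminaries}\label{Sec:Pre}

We write $\dim(K)$ for the covering dimension of a compact Hausdorff
space $K$. Thus $\dim(K) \leq d$ means that every finite open cover has
a finite open refinement in which no point lies in more than $d+1$
sets. This property passes to closed subsets, and it implies
$\dim(K \times [0,1]) \leq d+1$. See Chapter~3 of~\cite{Pe}.

\begin{dfn}[\cite{Ph1}]\label{RSH}
The \emph{recursive subhomogeneous algebras} are those obtained from an
algebra $C(X,M_n)$ by finitely many steps of the form
\[
R \ \longmapsto \ \{ (a,f) \in R \oplus C(X,M_n) \colon
     \varphi(a) = f|_Y \}.
\]
Here $X$ is compact Hausdorff, $Y \subset X$ is closed and possibly
empty, $\varphi \colon R \to C(Y,M_n)$ is a unital homomorphism, and
$X$ and $n$ may vary from step to step. The \emph{topological
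dimension} of such a presentation is the largest of the numbers
$\dim(X)$. A direct sequence has \emph{no dimension growth} if its
terms have presentations of uniformly bounded topological dimension.
\end{dfn}

We use only the following consequence of the definition.

\begin{dfn}\label{Series}
A \emph{$d$-series} for a unital C*-algebra $B$ is a chain of ideals
$0 = I_0 \subset I_1 \subset \cdots \subset I_l = B$ with
$I_j / I_{j-1} \cong C_0(U_j, M_{n_j})$, where each $U_j$ is a locally
compact Hausdorff space whose compact subsets have dimension at
most~$d$.
\end{dfn}

The irreducible representations of such an algebra are finite
dimensional.

\begin{lem}\label{Perm}
A recursive subhomogeneous algebra of topological dimension at most $d$
has a $d$-series. If $B$ has a $d$-series, then so do $M_r(B)$ and all
quotients of $B$, and $C([0,1],B)$ has a $(d+1)$-series.
\end{lem}

\begin{proof}
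The pullback in Definition~\ref{RSH} maps onto $R$ with kernel
$C_0(X \setminus Y, M_n)$, so the first statement follows by induction.
For the second, use respectively the ideals $M_r(I_j)$, the images of
the $I_j$, and the ideals $C([0,1],I_j)$. Passing to a quotient
replaces $U_j$ by a closed subset, and the last construction replaces
it by $U_j \times [0,1]$.
\end{proof}

\begin{ntn}\label{Standing}
From now on, $A$ is an infinite dimensional simple unital direct limit
of recursive subhomogeneous algebras of topological dimension at
most~$d$. We let $A_n$ be the \emph{image} in $A$ of the $n$-th
algebra, and set $A_\infty = \bigcup_n A_n$. For large $n$, the algebra
$A_n$ contains an invertible element of $A$, and hence contains $1$; we
discard the other terms. So $A$ is the closure of an increasing union
of unital subalgebras with $d$-series. This is all we use about the
direct system, and it holds for $M_r(A)$ as well.

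The tracial state space is $T(A)$, and $\Aff(T(A))$ is the space of
real continuous affine functions on it, with the supremum norm. The map
$\rho \colon K_0(A) \to \Aff(T(A))$ is given by
$\rho(\eta)(\tau) = \tau_*(\eta)$. Inequalities between functions on
$T(A)$, including strict ones, are meant pointwise. By simplicity, all
tracial states are faithful. We write $\Tr$ for the unnormalized trace
on matrices, and $p \precsim q$ for Murray--von Neumann subequivalence.
\end{ntn}

The next lemma is a standard compactness argument; compare Lemma~3.4
of~\cite{Ph3}.

\begin{lem}\label{Stage}
The space $T(A)$ is nonempty. Let $g \in A_\infty$ be selfadjoint, with
$\tau(g) > 0$ for all $\tau \in T(A)$, and let $M \in \R$. Then for all
large $n$, every irreducible representation $\pi$ of $A_n$ satisfies
$\Tr(\pi(g)) > M$.
\end{lem}

\begin{proof}
Let $\pi_n \colon A_n \to M_{m_n}$ be irreducible representations, for
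$n$ in an infinite set $J \subset \N$, and let $\omega$ be a free
ultrafilter on $J$. If $\lim_\omega m_n$ were finite, then
$a \mapsto \lim_\omega \pi_n(a)$ would extend from $A_\infty$ to a
unital finite dimensional representation of $A$, which is impossible.
So $\lim_\omega m_n = \infty$. The formula
$\tau(a) = \lim_\omega \Tr(\pi_n(a)) / m_n$ extends from $A_\infty$ to
a tracial state on $A$, which proves the first statement. If the second
failed, we could choose $J$ and the $\pi_n$ with
$\Tr(\pi_n(g)) \leq M$, and then $\tau(g) \leq 0$.
\end{proof}

We need the following standard fact (Corollary~7.4 of~\cite{Gd}).

\begin{lem}\label{Dense}
Let $\Delta$ be a compact convex set. A linear subspace of
$\Aff(\Delta)$ which contains the constants and separates the points of
$\Delta$ is dense.
\end{lem}

Let $[A,A]$ be the linear span of the commutators in $A$, and let
$E = \big( A / \overline{[A,A]} \big)_{\sa}$. The quotient map $T$ is
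called the \emph{universal trace}. It induces a map
$T_* \colon K_0(A) \to E$, with $T_*([p]) = \sum_j T(p_{j,j})$. The
following lemma is essentially due to Cuntz and Pedersen~\cite{CP}; see
also Proposition~1.9 of~\cite{Ph3}.

\begin{lem}\label{Univ}
The formula $S(T(a))(\tau) = \tau(a)$ defines an isometric isomorphism
$S \colon E \to \Aff(T(A))$, and $S \circ T_* = \rho$.
\end{lem}

\begin{proof}
Clearly $S$ is well defined and contractive, and $S \circ T_* = \rho$.
The dual of $E$ consists of the bounded selfadjoint tracial functionals
$\sigma$ on $A$. The Jordan decomposition
$\sigma = \sigma_+ - \sigma_-$, with
$\|\sigma\| = \|\sigma_+\| + \|\sigma_-\|$, is unique. So $\sigma_\pm$
are invariant under unitary conjugation, hence tracial. Therefore
$|\sigma(a)| \leq \|\sigma\| \cdot \|S(T(a))\|$ for $a \in A_{\sa}$,
and $S$ is isometric. Its range is thus closed, and is dense by
Lemma~\ref{Dense}.
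\end{proof}

\section{General position}\label{Sec:GP}

This section contains all the topology in the paper. We write
$M_{r \times m}$ for the space of complex $r \times m$ matrices.

\begin{lem}\label{Count}
Let $K$ be a compact Hausdorff space with $\dim(K) \leq d$, and let
$r \geq m + \frac{1}{2} d$. Then the functions all of whose values are
injective are dense in $C(K, M_{r \times m})$.
\end{lem}

\begin{proof}
We may assume $m \geq 1$. Let $f \in C(K, M_{r \times m})$ and let
$\ep > 0$. Choose an open cover $V_1, \ldots, V_N$ of $K$, with no
point in more than $d+1$ sets, and matrices $c_i$ such that
$\|f(x) - c_i\| < \ep$ on $V_i$. Let $(\psi_i)$ be a subordinate
partition of unity. If $z = (z_1, \ldots, z_N)$ satisfies
$\|z_i - c_i\| < \ep$ for all $i$, then $\sum_i \psi_i z_i$ is within
$2\ep$ of $f$. So it is enough to fix a nonempty set $F$ of at most
$d+1$ indices, and to show that for almost every
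$z \in (M_{r \times m})^N$, all real affine combinations
$\sum_{i \in F} t_i z_i$ are injective.

The pairs $(t, [\xi])$, with $t \in \R^F$, $\sum_i t_i = 1$, and
$[\xi] \in \C P^{m-1}$, form a manifold of real dimension at most
$d + 2m - 2 < 2r$. For each pair, the equation
$\sum_{i \in F} t_i z_i \xi = 0$ defines a subspace of
$(M_{r \times m})^N$ of real codimension $2r$. These subspaces form a
smooth vector bundle whose total space has smaller dimension than
$(M_{r \times m})^N$. The exceptional set is a smooth image of this
total space, so it has measure zero.
\end{proof}

\begin{prp}\label{GP}
Let $B$ be a unital C*-algebra with a $d$-series. Let $b, e \in B$ be
positive, and suppose that
\[
\rank(\pi(b)) + \rank(\pi(e)) \geq \dim(\pi) + \tfrac{1}{2} d
\]
for every irreducible representation $\pi$ of $B$. Then the set of
$y \in B$ for which $w(y) = y^* b y + e$ is invertible is dense in $B$.
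\end{prp}

\begin{proof}
We use induction on the length $l$ of the series, the case $l = 0$
being trivial. Write $I = I_1 = C_0(U,M_n)$. Elements of $B$ act as
multipliers of $I$, and so define continuous functions $U \to M_n$.
Every irreducible representation of $B$ either vanishes on $I$ or is
equivalent to evaluation at a point of $U$. For compact $L \subset U$,
the map $B \to C(L,M_n)$ is surjective, and the set
\[
G_L = \{ y \in B \colon
   \mbox{$w(y)(x)$ is invertible for all $x \in L$} \}
\]
is open.

We claim that each $x_0 \in U$ has a compact neighborhood $L$ for which
$G_L$ is dense. Set $r = \rank(b(x_0))$ and $m = n - \rank(e(x_0))$, so
that $r \geq m + \frac{1}{2} d$. Take $r$ rows of $b$ which are
independent at $x_0$, and add constant rows below them to get a
function $\beta \colon U \to M_n$ which is invertible at $x_0$.
Similarly, take $n-m$ rows of $e$ and add constant rows above them to
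get a function $\gamma$ which is invertible at $x_0$. Choose $L$ so
that $\beta$ and $\gamma$ are invertible on $L$. Let
$\Phi(y) \in C(L, M_{r \times m})$ be the upper left corner of
$\beta y \gamma^{-1}$. Then $\Phi$ is a bounded linear surjection,
hence open. By Lemma~\ref{Count}, the set of $y$ for which $\Phi(y)$
has injective values is dense in $B$.

Let $y$ be in this set, let $x \in L$, and suppose $w(y)(x)\xi = 0$. By
positivity, $e(x)\xi = 0$ and $b(x)y(x)\xi = 0$. The first equation
gives $\gamma(x)\xi = (\zeta,0)$ with $\zeta \in \C^m$, and the second
then gives $\Phi(y)(x)\zeta = 0$. So $\xi = 0$. Thus $y \in G_L$, and
the claim is proved.

By the induction hypothesis, the elements $y_0$ for which $w(y_0)$ is
invertible modulo $I$ are dense in $B$. Fix one. There are $\delta > 0$
and a positive element $c \in I$ with $w(y_0) + c \geq 2\delta$. The
set $K = \{ x \in U \colon \|c(x)\| \geq \delta \}$ is compact, and
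$\pi(w(y_0)) \geq \delta$ for every irreducible representation $\pi$
other than the evaluations at points of $K$. Cover $K$ by finitely many
sets $L$ as in the claim. The intersection of the corresponding dense
open sets $G_L$ contains elements $y$ arbitrarily close to $y_0$. As
soon as $\|w(y) - w(y_0)\| < \delta$, the element $w(y)$ is invertible
in every irreducible representation, and hence is invertible.
\end{proof}

\section{Comparison and stable rank one}\label{Sec:Cmp}

Both results of this section use Proposition~\ref{GP} through the
following observation. If $w = y^* b y + e$ is invertible and $ea = 0$,
then $y^* b y a = w a$, so
\begin{equation}\label{Left}
z y a = a, \qquad \mbox{where $z = w^{-1} y^* b$.}
\end{equation}
The first result is the form we need of Toms's comparison
theorem~\cite{To}.

\begin{prp}\label{Cmp}
Let $b, e \in A_\infty$ be positive contractions with
$\tau(b) + \tau(e) > 1$ for all $\tau \in T(A)$. Let $a \in A$ be
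positive, with $ea = 0$. Then there is $x \in \overline{bA}$ such that
$x^* x = a$.
\end{prp}

\begin{proof}
Apply Lemma~\ref{Stage} to $b + e - 1$. For large $n$, every
irreducible representation $\pi$ of $A_n$ satisfies
\[
\rank(\pi(b)) + \rank(\pi(e)) \geq \Tr(\pi(b+e)) > \dim(\pi) + d .
\]
Proposition~\ref{GP} gives $y \in A_n$ such that $y^* b y + e$ is
invertible. With $z$ as in~(\ref{Left}), we have
$z y a^{1/2} = a^{1/2}$. Set $x = |z| y a^{1/2}$. Then $x^* x = a$, and
$x \in \overline{bA}$ because $z^* z \in bAb$.
\end{proof}

The corollary and the proposition which follow were first proved
in~\cite{Ph2}.

\begin{cor}\label{Order}
\mbox{}
\begin{itemize}
\item[(1)]
If $p, q \in M_r(A)$ are projections with $\rho([p]) < \rho([q])$, then
$p \precsim q$.
\item[(2)]
If $\eta \in K_0(A)$ and $\rho(\eta) > 0$, then $\eta \geq 0$. If also
$\rho(\eta) < 1$, then $\eta$ is the class of a nonzero projection in
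$A_\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Every projection in $M_r(A)$ is equivalent to one in $M_r(A_\infty)$.
So (1) follows from Proposition~\ref{Cmp} for $M_r(A)$, with $b = q$,
$e = 1-p$, and $a = p$. For~(2), write $\eta = [q] - [p]$. By~(1),
$\eta$ is the class of a projection. If $\rho(\eta) < 1$, then, again
by~(1), this projection is equivalent to one in $A$.
\end{proof}

For $\ep > 0$, let $f_\ep \colon \R \to [0,1]$ be the continuous
function which is $1$ on $(-\infty,0]$, is $0$ on $[\ep,\infty)$, and
is linear in between.

\begin{prp}\label{SR}
The invertible elements are dense in $A$.
\end{prp}

\begin{proof}
Let $x \in A_k$ be noninvertible, and let $0 < \ep < 1$. The
irreducible representations of $A_k$ are finite dimensional, so $|x|$
is not invertible either. Set $e = f_\ep(|x|)$ and
$a = 1 - f_\ep(|x| - \ep)$. These are positive contractions with
$e \neq 0$, $ea = 0$, and $\|x - xa\| \leq 2\ep$. By Lemma~\ref{Stage},
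there is $n \geq k$ such that $\rank(\pi(e)) > d+1$ for every
irreducible representation $\pi$ of $A_n$.

So Proposition~\ref{GP} applies to $C([0,1],A_n)$ and its
$(d+1)$-series, with the constant functions $b = 1$ and $e$. We obtain
a continuous path $(y_t)$ such that $\|y_t - (1 - t + tx)\| < \ep$ and
$y_t^* y_t + e$ is invertible for all $t \in [0,1]$. By~(\ref{Left}),
there is a continuous path $(z_t)$ with $z_t y_t a = a$. Therefore
\[
y_s a = \big[ 1 + (y_s - y_t) z_t \big] y_t a
\]
for all $s$ and $t$. There is $\delta > 0$ such that the bracket is
invertible whenever $|s-t| < \delta$. Also $y_0$ is invertible, because
$\|y_0 - 1\| < 1$. Going from $0$ to $1$ in finitely many steps, we get
$y_1 a = u a$ for some invertible $u$. Now $\|x - ua\| < 3\ep$, and
$ua$ is the limit of the invertible elements $u(a + \frac{1}{j})$.
\end{proof}

\section{Property~(SP) and real rank zero}\label{Sec:Main}

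A C*-algebra has \emph{Property~(SP)} if each of its nonzero hereditary
subalgebras contains a nonzero projection.

\begin{thm}[Phillips]\label{SP}
Suppose that $A$ is simple, unital, and infinite dimensional, and is
the limit of a system of recursive subhomogeneous algebras with no
dimension growth. The following are equivalent.
\begin{itemize}
\item[(1)]
$A$ has Property~(SP).
\item[(2)]
For each $\ep > 0$, some $\eta \in K_0(A)$ satisfies
$0 < \rho(\eta) < \ep$.
\end{itemize}
\end{thm}

\begin{proof}
$(1) \Longrightarrow (2)$:
We use the usual halving argument. It suffices to find, for each
nonzero projection $p \in A$, a nonzero projection $q \in A$ with
$2\rho([q]) \leq \rho([p])$. Since $A$ is simple, unital, and infinite
dimensional, $pAp \neq \C p$. So $pAp$ contains two nonzero orthogonal
positive elements, and hence, by~(1), two nonzero orthogonal
projections $p_1$ and $p_2$. By simplicity there is a nonzero
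$z \in p_2 A p_1$. Choose a nonzero projection
$q \in \overline{z^* A z}$. Then $q \leq p_1$, and the polar
decomposition of $z$ shows that $q \precsim p_2$.

$(2) \Longrightarrow (1)$:
Let $D \subset A$ be a nonzero hereditary subalgebra, and let $b \in D$
be positive with $\|b\| = 1$. Choose a positive contraction
$b_0 \in A_\infty$ with $\delta = \|b - b_0\| < \frac{1}{2}$. Then
$c = (b_0 - \frac{1}{2})_+$ is nonzero, so
$\inf_{\tau \in T(A)} \tau(c) > 0$. By~(2) and Corollary~\ref{Order},
there is a nonzero projection $p \in A_\infty$ with $\tau(p) < \tau(c)$
for all $\tau$. Proposition~\ref{Cmp}, with $e = 1-p$, gives
$x \in \overline{cA}$ with $x^* x = p$. Since
$c (b_0 - \frac{1}{2}) c \geq 0$, we have
$x^* b_0 x \geq \frac{1}{2} p$. So
$x^* b x \geq (\frac{1}{2} - \delta) p$, and $x^* b x$ is invertible in
$pAp$. Set $v = b^{1/2} x (x^* b x)^{-1/2}$. Then $v^* v = p$, and
$v v^*$ is a nonzero projection in $D$.
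\end{proof}

A unital C*-algebra has \emph{real rank zero} if its invertible
selfadjoint elements are dense in its selfadjoint part. By~\cite{BP},
this is equivalent to density of the selfadjoint elements with finite
spectrum, it passes to matrix algebras and corners, and it implies
Property~(SP).

Since $A$ is unital and has a faithful tracial state, $K_0(A)$ is a
directed partially ordered group. It is called a \emph{Riesz group} if,
whenever $\mu_1, \mu_2 \geq 0$ and $0 \leq \eta \leq \mu_1 + \mu_2$,
one can write $\eta = \eta_1 + \eta_2$ with $0 \leq \eta_j \leq \mu_j$.
Torsion is permitted.

\begin{thm}[Phillips]\label{RR}
For $A$ as in Theorem~\ref{SP}, the following are equivalent.
\begin{itemize}
\item[(1)]
$A$ has real rank zero.
\item[(2)]
The range of $\rho \colon K_0(A) \to \Aff(T(A))$ is dense.
\item[(3)]
The range of
$T_* \colon K_0(A) \to \big( A / \overline{[A,A]} \big)_{\sa}$
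is dense.
\item[(4)]
$K_0(A)$ is a Riesz group, distinct tracial states differ on some
projection in $A$, and for each $\ep > 0$ some $\eta \in K_0(A)$
satisfies $0 < \rho(\eta) < \ep$.
\item[(5)]
$K_0(A)$ is a Riesz group, distinct tracial states differ on some
projection in $A$, and $A$ has Property~(SP).
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{Univ} gives $(2) \Longleftrightarrow (3)$, and
Theorem~\ref{SP} gives $(4) \Longleftrightarrow (5)$. Three
implications remain, of which the first is the main one.

$(2) \Longrightarrow (1)$:
Let $h \in A_\infty$ be selfadjoint and noninvertible, and let
$\ep > 0$. Set
\[
a_\pm = (\pm h - \ep)_+ \qquad \mbox{and} \qquad
e_\pm = f_\ep(\pm h).
\]
Then $e_+ a_+ = e_- a_- = 0$ and $\|h - (a_+ - a_-)\| \leq \ep$. The
element $e_+ + e_- - 1 = f_\ep(|h|)$ is positive and nonzero, so
$1 - \tau(e_+) < \tau(e_-)$ for all $\tau \in T(A)$. Use~(2) to
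approximate the average of these two continuous affine functions. By
compactness of $T(A)$ and Corollary~\ref{Order}(2), we get a projection
$q \in A_\infty$ with
\[
1 - \tau(e_+) < \tau(q) < \tau(e_-)
\]
for all $\tau$. Apply Proposition~\ref{Cmp} to the pairs $(q, e_+)$ and
$(1-q, \, e_-)$. This gives $x_+ \in qA$ and $x_- \in (1-q)A$ with
$x_\pm^* x_\pm = a_\pm$. The element $x = x_+ + x_-$ satisfies
\[
x^* (2q-1) x = a_+ - a_- .
\]
By Proposition~\ref{SR}, there is an invertible $u \in A$ so close to
$x$ that $\|h - u^*(2q-1)u\| < 2\ep$. The element $u^*(2q-1)u$ is
selfadjoint and invertible.

$(1) \Longrightarrow (5)$:
The algebra $A$ has Property~(SP), and its projections span a dense
subspace. For the Riesz property we follow Zhang~\cite{Zh}. Let
$0 \leq \eta \leq \mu_1 + \mu_2$ with $\mu_1, \mu_2 \geq 0$. We may
assume $\eta \neq \mu_1 + \mu_2$, so that
$\rho(\eta) < \rho(\mu_1 + \mu_2)$ by faithfulness of the traces. By
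Corollary~\ref{Order}(1), we can write $\eta = [p]$ and
$\mu_j = [q_j]$, for projections in some $M_r(A)$ with $q_1 q_2 = 0$
and $p \leq q_1 + q_2$. Choose a selfadjoint $g \in p M_r(A) p$ with
finite spectrum and with $\delta = \|g - p q_1 p\| < \frac{1}{2}$. Let
$p_1$ be its spectral projection for $[\frac{1}{2}, \infty)$, and set
$p_2 = p - p_1$. Since $p q_2 p = p - p q_1 p$, we have
$p_j q_j p_j \geq (\frac{1}{2} - \delta) p_j$ for $j = 1, 2$. So
$p_j \precsim q_j$, and we can take $\eta_j = [p_j]$.

$(4) \Longrightarrow (2)$:
In~\cite{Ph3} this is deduced from a theorem of Pardo~\cite{Pa} and the
theory of quasitraces. We use instead approximate division by $2$, as
in the density theorems for interpolation groups in Chapter~14
of~\cite{Gd}. Let $\ep > 0$, and choose $\theta \in K_0(A)$ with
$0 < \rho(\theta) < \ep$. Then $\theta \geq 0$ by
Corollary~\ref{Order}. Set
\[
\Sigma = \{ 2\mu + \nu \colon
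   \mbox{$\mu \in K_0(A)$ and $0 \leq \nu \leq \theta$} \}.
\]
If $0 \leq \nu, \nu' \leq \theta$, then
$\nu' \leq \nu + (\theta - \nu)$. So $\nu' = \alpha + \beta$ with
$0 \leq \alpha \leq \nu$ and $0 \leq \beta \leq \theta - \nu$, and
\[
\nu + \nu' = 2\alpha + (\nu - \alpha + \beta), \qquad
0 \leq \nu - \alpha + \beta \leq \theta .
\]
Thus $\Sigma$ is closed under addition. By Corollary~\ref{Order}, each
$\eta \geq 0$ is dominated by a multiple of $\theta$. It is therefore a
sum of elements between $0$ and $\theta$, and so lies in $\Sigma$.
Since $\eta_1 - \eta_2 = (\eta_1 + \eta_2) - 2\eta_2$, it follows that
$\Sigma = K_0(A)$. Hence for each $\eta \in K_0(A)$ there is
$\mu \in K_0(A)$ with $\| \frac{1}{2}\rho(\eta) - \rho(\mu) \| < \ep$.

As $\ep$ is arbitrary, the closed subgroup $\overline{\rho(K_0(A))}$ is
closed under multiplication by $\frac{1}{2}$, and so is a linear
subspace. It contains $1$, and by~(4) it separates the points of
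$T(A)$. By Lemma~\ref{Dense}, it is all of $\Aff(T(A))$.
\end{proof}

\end{document}
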